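\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\phi{\varphi}

\begin{document}

\title{Completely bounded cocycles with values\\ in a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Pisier and Roydor, the completely bounded derivations with values in a von Neumann algebra $M$ are all inner exactly when $M$ splits into a finite summand and an injective summand. We extend this to every degree of Hochschild cohomology. For each fixed $d\ge 1$, one has $H^d_{cb}(A,M)=0$ for all unital $C^*$-subalgebras $A\subset M$ if and only if $M$ splits in this way. When it does not, a single subalgebra has infinite dimensional cohomology in all positive degrees, both in the completely bounded and in the bounded theory. The proof uses almost Ramanujan families of unitaries. These also show that the identity of $R_n\cap C_n$ factors through any non-injective von Neumann algebra with constant $O(n^{1/4+\vp})$.
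\end{abstract}

Let $A$ be a unital $C^*$-subalgebra of a von Neumann algebra $M$. The completely bounded (c.b. in short) derivations from $A$ to $M$, taken modulo the inner ones, form the first of the Hochschild cohomology groups $H^d_{cb}(A,M)$. Pisier and Roydor \cite[\S 13]{PR} recently proved that $H^1_{cb}(A,M)$ vanishes for every $A$ if and only if $M$ is the direct sum of a finite algebra and an injective one. They showed that this is also equivalent to the strong similarity property: every c.b. unital homomorphism from a $C^*$-algebra into $M$ is conjugate to a $*$-homomorphism by an invertible element of $M$.

We prove that the same classification holds in each degree $d\ge 1$ (Theorem \ref{main}). There are only two possibilities. Either $M$ is such a direct sum, and $H^d_{cb}(A,M)=0$ for all $A$ and all $d\ge1$. Or else there is one von Neumann subalgebra $A\subset M$ such that, for every $d\ge 1$, the group $H^d_{cb}(A,M)$ has infinite dimensional image in the bounded cohomology $H^d_c(A,M)$. Thus the vanishing in any one degree forces the vanishing in all the others, and it forces the strong similarity property.

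The classical results in degree $d\ge 2$ are vanishing theorems. Christensen, Effros and Sinclair \cite{CES} treated injective $M$, and Christensen and Sinclair treated the case $A=M$ (see \cite[\S 4.3]{SS}). The bounded version of the latter, that is the Kadison--Ringrose conjecture, is the subject of the preprint \cite{OA}, which we do not use. In degree one, non-inner c.b. derivations were produced by Pisier \cite{P2} from the free group, in the spirit of Bo\.zejko and Fendler \cite{BF}. Our difficulty, as in \cite{PR}, is that nothing is assumed about the range except that it is not injective. In particular one cannot count on a copy of a free group factor inside a non-injective II$_1$ factor, see \cite{Th}.

The paper is organized as follows. In \S \ref{bg} and \S \ref{rc} we collect what we need on cochains and on row and column norms. In \S \ref{fin} we prove the vanishing for finite $M$, by averaging against the invariant mean on weakly almost periodic functions.

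In \S \ref{ram} we show that a suitable corner of any non-injective $M$ contains unitaries $g_1,\dots,g_n$, centralizing a state, with $\|\sum g_i\otimes \bar g_i\|=O(n^{1/2+\eta})$. This combines the Connes--Haagerup criterion for injectivity with the amplification theorem of Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}. As a first application, \S \ref{inj} lowers from $1/2$ to any number above $1/4$ the exponent in the characterization of injectivity that is the main tool of \cite{PR}.

The heart of the paper is \S \ref{ex}. We take cup products of $d$ derivations coming from $d$ commuting free semicircular systems, and we give them as coefficients nested words in the above unitaries. When the sizes of the successive layers are $n,n^2,n^4,\dots$, every primitive of the resulting cocycle is much larger than the cocycle itself. The main theorem is deduced in \S \ref{last}.

Tensor products of $C^*$-algebras carry the minimal norm, $\bar x$ is the copy of $x$ in the complex conjugate algebra, and scalar products are linear in the second variable. No separability is assumed.

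\section{Background on Hochschild cohomology}\label{bg}

Our general reference is \cite{SS}. Let $\pi:A\to M$ be a unital $*$-homomorphism from a $C^*$-algebra to a von Neumann algebra. We write $ax$ and $xa$ for $\pi(a)x$ and $x\pi(a)$. A $d$-cochain is a bounded $d$-linear map $\phi:A^d\to M$, and a $0$-cochain is an element of $M$. The amplification $\phi_m:M_m(A)^d\to M_m(M)$ is defined by
$$\phi_m(\alpha_1\otimes a_1,\dots,\alpha_d\otimes a_d)=\alpha_1\cdots\alpha_d\otimes\phi(a_1,\dots,a_d)\qquad(\alpha_k\in M_m).$$
We put $\|\phi\|_{cb}=\sup_m\|\phi_m\|$. For $d=0$ this is the norm of $M$. The c.b. $d$-cochains form a Banach space $C^d_{cb}(A,M)$. The coboundary of a $(d-1)$-cochain $\psi$ is
\begin{equation}\label{cob}
\begin{split}
b\psi(a_1,\dots,a_d)={}&a_1\psi(a_2,\dots,a_d)+\sum_{k=1}^{d-1}(-1)^k\psi(a_1,\dots,a_ka_{k+1},\dots,a_d)\\
&+(-1)^d\psi(a_1,\dots,a_{d-1})a_d .
\end{split}
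\end{equation}
We call $\phi$ a cocycle if $b\phi=0$, and we call $\psi$ a primitive of $\phi$ if $b\psi=\phi$. The group $H^d_{cb}(A,M)$ consists of the c.b. $d$-cocycles modulo those with a c.b. primitive. Using bounded cochains instead one gets $H^d_c(A,M)$, and there is a natural map $H^d_{cb}(A,M)\to H^d_c(A,M)$.

If $\delta_1,\dots,\delta_d$ are derivations, their cup product $\delta_1(a_1)\cdots\delta_d(a_d)$ is a cocycle. If moreover $\delta_1(a)=[a,r]$ with $r\in M$, then
\begin{equation}\label{prim}
(a_2,\dots,a_d)\mapsto r\,\delta_2(a_2)\cdots\delta_d(a_d)
\end{equation}
is a primitive of the cup product.

We will use two classical theorems.

\begin{thm}[\cite{CES}]\label{ces}
For any unital $C^*$-algebra $A\subset B(\cl K)$ and any $d\ge1$ we have $H^d_{cb}(A,B(\cl K))=0$.
\end{thm}

We say that a cochain \emph{vanishes on} a subalgebra $B\subset A$ if it is zero whenever at least one of its variables lies in $B$. The next statement holds for any amenable subalgebra, but we only need it for the CAR algebra $\bigotimes_1^\infty M_2$.

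\begin{thm}[{\cite[\S 4]{JKR}, \cite[\S 3.2]{SS}}]\label{jkr}
Let $B\subset A$ be a unital copy of the CAR algebra. Let $\psi$ be a bounded cochain of degree at least $1$ such that $b\psi$ vanishes on $B$. Then there is a bounded cochain $\chi$ such that $\psi-b\chi$ vanishes on $B$.
\end{thm}

It has the following standard consequence.

\begin{lem}\label{car}
With $B$ as above, let $A_0\subset A$ be a unital $C^*$-subalgebra commuting with $B$, and let $\phi$ be a $d$-cocycle vanishing on $B$. If $\phi$ has a bounded primitive, then its restriction to $A_0$ has a c.b. primitive.
\end{lem}

\begin{proof}
For $d=1$ there is nothing to prove. For $d\ge2$, Theorem \ref{jkr} gives a bounded primitive $\psi$ vanishing on $B$. Placing $\beta\in B$ in each of the positions of \eqref{cob} in turn, we obtain
$$\beta\psi(a,\dots)=\psi(\beta a,\dots),\quad \psi(\dots,a\beta,a',\dots)=\psi(\dots,a,\beta a',\dots),\quad \psi(\dots,a\beta)=\psi(\dots,a)\beta .$$
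Hence for $a_k\in A_0$ the element $\psi(a_1,\dots,a_{d-1})$ commutes with $\pi(B)$, and for $\beta_k\in B$
$$\psi(\beta_1a_1,\dots,\beta_{d-1}a_{d-1})=\beta_1\cdots\beta_{d-1}\psi(a_1,\dots,a_{d-1}).$$
If $m$ is a power of $2$, then $B$ contains $M_m$ unitally. The product map $M_m\otimes A_0\to A$ is contractive, and the product map $M_m\otimes(\pi(B)'\cap M)\to M$ is isometric. Therefore $\|(\psi_{|A_0})_m\|\le\|\psi\|$.
\end{proof}

Primitives will be estimated from below by antisymmetrization. We set
$$\Alt\phi(x_1,\dots,x_d)=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,\phi(x_{\sigma(1)},\dots,x_{\sigma(d)}).$$

\begin{lem}\label{alt}
If $x_1,\dots,x_d\in A$ commute and $\psi$ is a $(d-1)$-cochain, then
$$\Alt(b\psi)(x_1,\dots,x_d)=\sum_{k=1}^d(-1)^{k-1}\,[x_k,\Alt\psi(x_1,\dots,\widehat{x_k},\dots,x_d)].$$
\end{lem}

\begin{proof}
The terms of \eqref{cob} containing a product $x_{\sigma(k)}x_{\sigma(k+1)}$ cancel in pairs. Put $\Psi_k=\Alt\psi(x_1,\dots,\widehat{x_k},\dots,x_d)$. The first terms add up to $\sum_k(-1)^{k-1}x_k\Psi_k$ and the last ones to $(-1)^d\sum_k(-1)^{d-k}\Psi_kx_k$.
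\end{proof}

\section{Some facts on rows, columns and the Fock space}\label{rc}

For a finite family of operators we write
$$|(x_j)|_R=\|\sum x_jx_j^*\|^{1/2},\qquad |(x_j)|_C=\|\sum x_j^*x_j\|^{1/2},$$
and $|(x_j)|_{RC}$ for the larger of the two numbers. Multiplying a row by a column gives
\begin{equation}\label{cs}
\|\sum x_jy_j\|\le|(x_j)|_R\,|(y_j)|_C .
\end{equation}
Both norms are submultiplicative, so that
\begin{equation}\label{mult}
|(x_iy_j)_{i,j}|_{RC}\le|(x_i)|_{RC}\,|(y_j)|_{RC}.
\end{equation}
Haagerup's Cauchy--Schwarz inequality \cite[\S 2]{Ha} states that
$$\|\sum x_j\otimes y_j\|\le\|\sum x_j\otimes\bar x_j\|^{1/2}\,\|\sum y_j\otimes\bar y_j\|^{1/2}.$$
Applying \eqref{cs} to $\sum(x_j\otimes1)(1\otimes\bar x_j)$, we deduce
\begin{equation}\label{oh}
\|\sum x_j\otimes y_j\|\le|(x_j)|_{RC}\,\|\sum y_j\otimes\bar y_j\|^{1/2}.
\end{equation}

Let $\cl F$ be the full Fock space over $\ell_2(\mathbb N^2)$, with vacuum vector $\Omega_0$. For $\alpha\in\mathbb N^2$ let $\ell_\alpha$ and $r_\alpha$ be the left and right creation operators, and let $s_\alpha=\ell_\alpha+\ell_\alpha^*$. The $s_\alpha$'s generate the II$_1$ factor $L(\mathbb F_\infty)$, see \cite{VDN}. If $e$ is the projection onto $\mathbb C\Omega_0$, then $[\ell_\beta,r_\alpha]=0$ and $[\ell_\beta^*,r_\alpha]=1_{\alpha=\beta}\,e$. Consequently
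\begin{equation}\label{comm}
[s_\beta,r_\alpha]=-[s_\beta,r_\alpha^*]=1_{\alpha=\beta}\,e .
\end{equation}

From now on $H$ denotes the separable Hilbert space $\bigotimes_{k\ge1}(\cl F,\Omega_0)$, and $\Omega=\bigotimes_k\Omega_0$. We write $s^k_\alpha$, $r^k_\alpha$, $e^k$ for the above operators acting on the $k$-th factor. Let $\cl P\subset B(H)$ be the von Neumann algebra generated by all the $s^k_\alpha$. It is the infinite tensor power of $L(\mathbb F_\infty)$. Let $A_d\subset\cl P$ be the unital $C^*$-algebra generated by the $s^k_\alpha$ with $k\le d$. We define derivations
$$\delta^k_\alpha:\cl P\to B(H),\qquad\delta^k_\alpha(a)=[a,r^k_\alpha],$$
and we let them act entrywise on matrices. For one value of $k$, these are the derivations used in the free gaussian example of \cite[\S 12]{PR}.

\begin{lem}\label{fock}
\begin{itemize}
\item[{\rm(a)}] $\delta^k_\alpha(s^l_\beta)$ equals $e^k$ if $(k,\alpha)=(l,\beta)$, and $0$ otherwise.
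\item[{\rm(b)}] For $x\in M_m(\cl P)$ and $\alpha$ ranging over a finite set, $|(\delta^k_\alpha(x))_\alpha|_{RC}\le2\|x\|$.
\item[{\rm(c)}] The vectors $s^k_\alpha\Omega$ are orthonormal, $\|s^k_\alpha\|\le2$, and the matrix $[s^k_{(i,j)}]_{i,j\le n}$ has norm at most $2\sqrt n$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is \eqref{comm}. Since $\sum_\alpha r^k_\alpha r^{k*}_\alpha\le1$, the families $(xr^k_\alpha)$ and $(r^k_\alpha x)$ have row norm at most $\|x\|$, and the families $(xr^{k*}_\alpha)$ and $(r^{k*}_\alpha x)$ have column norm at most $\|x\|$. By \eqref{comm} the operator $r^k_\alpha+r^{k*}_\alpha$ commutes with $\cl P$. Thus $\delta^k_\alpha(x)=[x,r^k_\alpha]=-[x,r^{k*}_\alpha]$, and (b) follows. The first two assertions of (c) are clear. For the last one, the relations $\ell_\alpha^*\ell_\beta=1_{\alpha=\beta}$ show that $[\ell_{(i,j)}]$ is $\sqrt n$ times an isometry and that $[\ell_{(i,j)}^*]$ is $\sqrt n$ times a coisometry.
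\end{proof}

\section{Cocycles into a finite algebra}\label{fin}

A bounded function on a discrete group $G$ is weakly almost periodic (w.a.p.) if its left translates form a relatively weakly compact subset of $\ell_\infty(G)$. These functions form a closed translation invariant subspace containing the constants. By the Ryll-Nardzewski theorem this subspace carries an invariant mean, whether or not $G$ is amenable (see \cite[\S 3.1]{Gr}).

Averaging the last variable is the usual way to produce a primitive (see \cite{SS,OA}). The point of the next proof is that the functions to be averaged are w.a.p., for the same reason that Herz--Schur multipliers are (cf. \cite{Xu}).

\begin{thm}\label{finite}
Let $M$ be a finite von Neumann algebra, $\pi:A\to M$ a unital $*$-homomorphism and $d\ge1$. Every c.b. $d$-cocycle $\phi:A^d\to M$ has a primitive $\psi$ with $\|\psi\|_{cb}\le\|\phi\|_{cb}$.
\end{thm}

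\begin{proof}
Let $G$ be the unitary group of $A$, viewed as a discrete group. We claim that for any c.b. linear map $v:A\to M$ and any $f\in M_*$, the function $F(g)=f(v(g)g^*)$ is w.a.p.

The functionals $\tau(y\,\cdot)$, with $\tau$ a normal tracial state and $y\in M$, separate the points of $M$. Hence they span a norm dense subspace of $M_*$, and we may assume $f=\tau(y\,\cdot)$. By the factorization theorem for c.b. maps, the action of $v(a)$ on $L_2(\tau)$ has the form $V^*\sigma(a)W$, where $\sigma$ is a representation of $A$ on some Hilbert space $\cl K$. For $g,h\in G$ we get
$$F(gh)=\tau(g^*y\,v(gh)\,h^*)=\big\langle\sigma(g)^*V(y^*\pi(g)),\ \sigma(h)W(\pi(h)^*)\big\rangle .$$
The first vector depends only on $g$, the second only on $h$, and both are bounded. So the left translates of $F$ lie in the image of a ball under a bounded operator $\overline{\cl K}\to\ell_\infty(G)$. This proves the claim.

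Let $\int\cdot\,dg$ be the invariant mean. Since $\phi$ is c.b. in its last variable, the claim allows us to define, in the weak* sense,
$$\chi(a_1,\dots,a_{d-1})=\int\phi(a_1,\dots,a_{d-1},g)\,g^*\,dg\in M .$$
The same formula holds for the amplifications with $1\otimes g$ in place of $g$, so $\|\chi\|_{cb}\le\|\phi\|_{cb}$. If $a_d\in G$, then $g^*=(a_dg)^*a_d$, and invariance gives
$$\int\phi(a_1,\dots,a_{d-1},a_dg)\,g^*\,dg=\chi(a_1,\dots,a_{d-1})\,a_d .$$
By linearity this holds for all $a_d\in A$. Averaging the identity $b\phi(a_1,\dots,a_d,g)g^*=0$ now yields $b\chi+(-1)^{d+1}\phi=0$. We take $\psi=(-1)^d\chi$.
\end{proof}

\section{Almost Ramanujan families of unitaries}\label{ram}

Let $M$ be a von Neumann algebra. By a \emph{tracial pair} in $M$ we mean a subgroup $G$ of the unitary group of a corner $pMp$, together with a state $\tau$ on $M$, such that
\begin{equation}\label{cent}
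\tau(p)=1\qquad\text{and}\qquad\tau(gx)=\tau(xg)\quad(g\in G,\ x\in M).
\end{equation}
The state need not be normal.

We recall Haagerup's criterion \cite[\S 2]{Ha}, due to Connes \cite{Co} for factors. If a finite von Neumann algebra $N$ is not injective, then there are a nonzero central projection $z\in N$ and unitaries $g_1,\dots,g_k$ of $zN$ such that $\|\sum g_i\otimes\bar g_i\|<k$. The reduction to the finite case in the next lemma is the usual one, as in \cite{Ha,PR}.

\begin{lem}\label{red}
Every non-injective von Neumann algebra $M$ has a tracial pair $(G,\tau)$ such that $\|\sum_1^kg_i\otimes\bar g_i\|<k$ for some $g_1,\dots,g_k\in G$.
\end{lem}

\begin{proof}
Passing to a central summand, we may assume that $M$ is finite or properly infinite. In both cases there is a conditional expectation $E$ from $M$ onto a non-injective semifinite von Neumann subalgebra $M_0$. Indeed, in the first case we take $M_0=M$. In the second, Takesaki's duality theorem \cite{Ta} gives $M\simeq M_0\rtimes\mathbb R$ with $M_0$ semifinite. As $M_0$ is the fixed point algebra of the dual action, an invariant mean on $\mathbb R$ provides $E$. Moreover $M_0$ is not injective, because crossed products by amenable groups preserve injectivity \cite[\S 6]{Co}.

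Let $\Tr$ be a faithful normal semifinite trace on $M_0\subset B(\cl K)$. The projections $p$ of finite trace increase to $1$. If there were a conditional expectation $E_p:B(p\cl K)\to pM_0p$ for each of them, a pointwise weak* cluster point of the maps $T\mapsto E_p(pTp)$ would be a contractive projection onto $M_0$. So $N=pM_0p$ is not injective for some such $p$. We apply Haagerup's criterion to $N$, and we take for $G$ the unitary group of $zN$ and $\tau(x)=\Tr(zE(x)z)/\Tr(z)$.
\end{proof}

The following lemma is a form of the operator amplification theorem of \cite{JMRW}, which builds on \cite{BT,TS}. We include a proof. It follows the idea of Ben-Aroya and Ta-Shma that only one step out of many needs to be wasted. Since we do not need an explicit construction, random labels make it short.

\begin{lem}\label{amp}
Let $\rho$ be a unitary representation of a group $G$ on $\cl K$ such that $\|\sum_1^k\rho(h_i)\|<k$ for some $h_1,\dots,h_k\in G$. For any $\eta>0$ there is a constant $K_\eta$ such that, for every $n\ge1$, there are $g_1,\dots,g_n\in G$ (repetitions being allowed) with
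$$\|\sum\nolimits_1^n\rho(g_i)\|\le K_\eta\,n^{1/2+\eta}.$$
\end{lem}

\begin{proof}
For a $q$-regular graph with vertex set $V$, let $W$ be the Markov operator on $\ell_2(V)$ and $\Pi$ the projection onto the constants. By \cite{LPS}, there are arbitrarily large $q$ for which there exist $q$-regular graphs with $|V|$ arbitrarily large and $\|W-\Pi\|\le\lambda:=2/\sqrt q$. Fix an integer $L>1/(2\eta)$. Then fix such a $q\ge4$, so large that
\begin{equation}\label{choice}
(L+2)\lambda^{L-1}\le q^{-L(1/2-\eta)}.
\end{equation}
Put $\vp=\lambda^{L-1}/L^2$. Replacing $(h_i)$ by the list of all its products of a large fixed length, we may assume that $T=k^{-1}\sum\rho(h_i)$ has norm at most $\vp$.

For $1\le a\le L$ and $x\in V$, choose $h(a,x)$ uniformly from the list $(h_i)$, independently. For $a\le c\le L$, let $T_{a,c}$ be the average of
$$\rho\big(h(a,x_a)\,h(a+1,x_{a+1})\cdots h(c,x_c)\big)$$
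over all walks $(x_a,\dots,x_c)$ in the graph. Each of these random operators has expectation $T^{c-a+1}$ and takes its values in a fixed finite set. Disjoint walks give independent variables, and the number of walks meeting a given one is bounded in terms of $q$ and $L$. By Chebyshev's inequality, $T_{a,c}\to T^{c-a+1}$ in probability as $|V|\to\infty$. We can therefore fix a graph and labels for which $\|T_{a,c}\|\le2\vp$ whenever $a\le c$.

On $\ell_2(V)\otimes\cl K$ consider the unitaries $D_a=\bigoplus_x\rho(h(a,x))$ and the operator
$$X=WD_1WD_2\cdots WD_L .$$
Write each $W$ as $\Pi+(W-\Pi)$ and expand. The terms containing at most one $\Pi$ contribute at most $\lambda^L+L\lambda^{L-1}$. We group the other terms according to the positions $a<c$ of their first and last $\Pi$. The sum of such a group is a product of contractions, one of which is
$$\Pi D_aWD_{a+1}\cdots WD_{c-1}\Pi=\Pi\otimes T_{a,c-1}.$$
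There are fewer than $L^2/2$ groups. Hence
$$\|X\|\le(L+1)\lambda^{L-1}+L^2\vp=(L+2)\lambda^{L-1}.$$

Now $\Pi X^t\Pi=\Pi\otimes N_t^{-1}\sum\rho(g_i)$, for a family $(g_i)$ indexed by the $N_t=|V|q^{Lt}$ walks of length $Lt$. By \eqref{choice} this family satisfies
$$\|\sum\rho(g_i)\|\le N_t\,q^{-Lt(1/2-\eta)}\le|V|\,N_t^{1/2+\eta}.$$
Finally, any $n$ can be written $n=r+\sum_{t\ge0}c_tN_t$ with $0\le r<|V|$ and $0\le c_t<q^L$. We concatenate $c_t$ copies of the $t$-th family, for all $t$, and $r$ copies of the unit. Summing a geometric series gives the result.
\end{proof}

Applying this to the representation $g\mapsto g\otimes\bar g$ of the group in Lemma \ref{red}, we obtain:

\begin{cor}\label{raman}
Every non-injective von Neumann algebra has a tracial pair $(G,\tau)$ with the following property. For any $\eta>0$ there is $K_\eta$ such that, for every $n$, there are $g_1,\dots,g_n\in G$ with
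\begin{equation}\label{nr}
\|\sum\nolimits_1^ng_i\otimes\bar g_i\|\le K_\eta\,n^{1/2+\eta}.
\end{equation}
\end{cor}

\begin{rem}
The exponent $1/2$ cannot be lowered, since the left side of \eqref{nr} is always at least $2\sqrt{n-1}$ by \cite{P1}.
\end{rem}

\section{A sharper characterization of injectivity}\label{inj}

Let $F_n=R_n\cap C_n$ be the operator space with basis $(f_j)_{j\le n}$ and norms $\|\sum x_j\otimes f_j\|=|(x_j)|_{RC}$. As in \cite{PR}, let $C(F_n,M)$ be the infimum of $\|v\|_{cb}\|w\|_{cb}$ over all $w:F_n\to M$ and $v:M\to F_n$ with $vw=Id$. Haagerup and Pisier \cite{HP} showed that $C(F_n,M)\ge(1+\sqrt n)/2$ when $M$ is injective. Conversely, by \cite[\S 11]{PR}, a lower bound of order $n^{1/2}(\log n)^{-\beta}$ for all $n$ forces injectivity. In fact there is a polynomial gap between the two cases.

\begin{thm}\label{gap}
If $M$ is not injective, then $C(F_n,M)=O(n^{1/4+\vp})$ for every $\vp>0$. Thus $M$ is injective if and only if there is $\gamma>1/4$ such that $C(F_n,M)\ge n^\gamma$ for infinitely many $n$.
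\end{thm}

\begin{proof}
Let $0<\eta<1/2$, and let $m$ be the least integer with $m^{1-2\eta}\ge4K_\eta^2n$. Take $g_1,\dots,g_m$ as in Corollary \ref{raman} and put $\Sigma=\sum g_i\otimes\bar g_i$. The Gram matrix $\Gamma=[\tau(g_i^*g_j)]$ satisfies
$$\operatorname{tr}\Gamma=m,\qquad\operatorname{tr}\Gamma^2=(\tau\otimes\bar\tau)(\Sigma^*\Sigma)\le K_\eta^2m^{1+2\eta}.$$
Its eigenvalues that are $\ge1/2$ add up to at least $m/2$. By Cauchy--Schwarz their number is at least $m^{1-2\eta}/(4K_\eta^2)\ge n$. Let $\xi_1,\dots,\xi_n$ be orthonormal eigenvectors with eigenvalues $\mu_j\ge1/2$, and let
$$y_j=\mu_j^{-1/2}\sum\nolimits_i\xi_j(i)\,g_i .$$
Then $\tau(y_j^*y_l)=\tau(y_ly_j^*)=1_{j=l}$. Define $w(f_j)=y_j$ and $v(x)=\sum\tau(y_j^*x)f_j$, so that $vw=Id$.

We have $\sum x_j\otimes y_j=\sum x_i'\otimes g_i$, where $(x_i')$ is the image of $(x_j)$ under a scalar matrix of norm at most $\sqrt2$. By \eqref{oh},
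$$\|w\|_{cb}\le\sqrt2\,\|\Sigma\|^{1/2}\le\sqrt{2K_\eta}\;m^{1/4+\eta/2}.$$
Next let $t\in M_k(M)$, write $(Id\otimes v)(t)=\sum c_j\otimes f_j$, and put $t'=t-\sum c_j\otimes y_j$. Applying $Id\otimes\tau$ to $t'^*t'\ge0$ and to $t't'^*\ge0$, and using \eqref{cent} for the latter, we find $\sum c_j^*c_j\le\|t\|^2$ and $\sum c_jc_j^*\le\|t\|^2$. Thus $\|v\|_{cb}\le1$. Since $m=O(n^{1/(1-2\eta)})$ and $\eta$ is arbitrary, the first assertion follows. The second follows from the first and from \cite{HP}.
\end{proof}

\section{Cocycles with large primitives: explicit examples}\label{ex}

Let $M$ be a von Neumann algebra with a tracial pair $(G,\tau)$, and let $\cl M=B(H)\bar\otimes M$. We identify $\cl P$ with $\cl P\otimes1$ and $M$ with $1\otimes M$.

Fix integers $d\ge1$ and $n_1,\dots,n_d\ge1$. For each $k\le d$, fix elements $g^k_1,\dots,g^k_{n_k}$ of $G$. Let $\theta=(\theta_1,\dots,\theta_d)$ range over the sequences of pairs $\theta_k=(i_k,j_k)\in\{1,\dots,n_k\}^2$. To $\theta$ we attach the nested word
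$$Y_\theta=g^d_{i_d}\cdots g^2_{i_2}\,g^1_{i_1}\,g^1_{j_1}\,g^2_{j_2}\cdots g^d_{j_d}\in G .$$
We define $\phi:\cl P^d\to\cl M$ by
\begin{equation}\label{phi}
\phi(a_1,\dots,a_d)=\sum_\theta\delta^1_{\theta_1}(a_1)\cdots\delta^d_{\theta_d}(a_d)\otimes Y_\theta .
\end{equation}
The sum is finite, so by \eqref{prim} this is a cocycle with a c.b. primitive. What matters is the size of its primitives.

\begin{pro}\label{key}
We have
\begin{equation}\label{up}
\|\phi\|_{cb}\le2^d\prod_{k=1}^d\big\|\sum\nolimits_ig^k_i\otimes\bar g^k_i\big\| .
\end{equation}
On the other hand, let $m_k=n_{k+1}\cdots n_d$, with $m_d=1$. Then every primitive $\psi\in C^{d-1}_{cb}(A_d,\cl M)$ of the restriction of $\phi$ to $A_d$ satisfies
\begin{equation}\label{low}
\|\psi\|_{cb}\ge\frac1{2^d\,d!}\,\min_{k\le d}\ n_k\sqrt{m_k}.
\end{equation}
\end{pro}

\begin{proof}
Let $x_1,\dots,x_d\in M_m(\cl P)$ be contractions. Then $\phi_m(x_1,\dots,x_d)=\sum c_\theta\otimes Y_\theta$, where $c_\theta=\delta^1_{\theta_1}(x_1)\cdots\delta^d_{\theta_d}(x_d)$. By Lemma \ref{fock}(b) and \eqref{mult}, $|(c_\theta)|_{RC}\le2^d$. With $\Sigma_k=\sum_ig^k_i\otimes\bar g^k_i$ we have
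$$\sum Y_\theta\otimes\bar Y_\theta=\Sigma_d\cdots\Sigma_1\Sigma_1\cdots\Sigma_d .$$
So \eqref{up} follows from \eqref{oh}.

We turn to \eqref{low}. For $T\in\cl M$ and $\xi,\zeta\in H$, let $T_{\xi,\zeta}\in M$ be the slice of $T$ by the functional $\langle\xi,\cdot\,\zeta\rangle$. Define a state on $\cl M$ by $f(T)=\tau(T_{\Omega,\Omega})$. By \eqref{cent},
\begin{equation}\label{fc}
f(gT)=f(Tg)\qquad(g\in G,\ T\in\cl M).
\end{equation}
By Lemma \ref{fock}(a), only the identity permutation contributes to
$$\Alt\phi(s^1_{\theta_1},\dots,s^d_{\theta_d})=e^1\cdots e^d\otimes Y_\theta .$$
We multiply by $Y_\theta^*$, apply $f$, and sum over $\theta$. The right side gives $(n_1\cdots n_d)^2$. The operators $s^1_{\theta_1},\dots,s^d_{\theta_d}$ commute, so by Lemma \ref{alt} the left side gives a signed sum of $d!$ terms of the form
\begin{equation}\label{term}
\Lambda=\sum_\theta f\Big(Y_\theta^*\,\big[s^k_{\theta_k},\ \psi(s^{l_1}_{\theta_{l_1}},\dots,s^{l_{d-1}}_{\theta_{l_{d-1}}})\big]\Big).
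\end{equation}
Here $1\le k\le d$, and $(l_1,\dots,l_{d-1})$ is an ordering of $\{1,\dots,d\}\setminus\{k\}$. It therefore suffices to prove that
\begin{equation}\label{goal}
|\Lambda|\le2^d\,\|\psi\|_{cb}\,\frac{(n_1\cdots n_d)^2}{n_k\sqrt{m_k}} .
\end{equation}

Fix the inner indices $\theta_1,\dots,\theta_{k-1}$. Write $\alpha=\theta_k$, and split the outer indices into $I=(i_{k+1},\dots,i_d)$ and $J=(j_{k+1},\dots,j_d)$. Each of $I$ and $J$ takes $m_k$ values. The nested form of the word gives a factorization
$$Y_\theta=U_I\,Z_\alpha\,V_J\qquad\text{with }U_I,Z_\alpha,V_J\in G .$$
The value of $\psi$ appearing in \eqref{term} does not depend on $\alpha$. Call it $\Psi_{I,J}$.

We first estimate the matrix $[\Psi_{I,J}]$. Identify $M_{m_k}$ with $M_{n_{k+1}}\otimes\cdots\otimes M_{n_d}$, and let $E^l_{ij}$ be the matrix units of the factor $M_{n_l}$. Define elements of $M_{m_k}(A_d)$ by
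$$X_l=\sum_{i,j\le n_l}E^l_{ij}\otimes s^l_{(i,j)}\quad(l>k),\qquad X_l=1\otimes s^l_{\theta_l}\quad(l<k).$$
Matrix units from different factors commute. Hence, whatever the ordering,
$$[\Psi_{I,J}]=\psi_{m_k}(X_{l_1},\dots,X_{l_{d-1}}).$$
By Lemma \ref{fock}(c) this has norm at most $2^{d-1}\sqrt{m_k}\,\|\psi\|_{cb}$. The row $(U_I^*)$ and the column $(V_J^*)$ have norm $\sqrt{m_k}$. So the operator $T=\sum_{I,J}U_I^*\Psi_{I,J}V_J^*$ satisfies
\begin{equation}\label{T}
\|T\|\le2^{d-1}m_k^{3/2}\,\|\psi\|_{cb}.
\end{equation}

Now we use \eqref{fc} and the fact that $s^k_\alpha$ commutes with $G$. With $\xi_\alpha=s^k_\alpha\Omega$, they give
\begin{align*}
\sum_{\alpha,I,J}f\big(V_J^*Z_\alpha^*U_I^*\,[s^k_\alpha,\Psi_{I,J}]\big)&=\sum_\alpha f\big(Z_\alpha^*\,[s^k_\alpha,T]\big)\\
&=\tau\Big(\sum_\alpha Z_\alpha^*\,T_{\xi_\alpha,\Omega}\Big)-\tau\Big(\sum_\alpha T_{\Omega,\xi_\alpha}\,Z_\alpha^*\Big).
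\end{align*}
The $\xi_\alpha$ are orthonormal, so $|(T_{\xi_\alpha,\Omega})|_C\le\|T\|$ and $|(T_{\Omega,\xi_\alpha})|_R\le\|T\|$. As $\alpha$ takes $n_k^2$ values, $|(Z_\alpha^*)|_{RC}=n_k$. By \eqref{cs} and \eqref{T}, the last display has modulus at most
$$2n_k\|T\|\le2^dn_k\,m_k^{3/2}\,\|\psi\|_{cb}.$$
Summing over the $(n_1\cdots n_{k-1})^2$ choices of the inner indices gives \eqref{goal}.
\end{proof}

The choice $n_k=n^{2^{k-1}}$ makes the $d$ quantities in \eqref{low} equal, and leads to:

\begin{thm}\label{large}
Let $M$ be a non-injective von Neumann algebra and $d\ge1$. There is $c>0$ such that, for every $n\ge1$, there is a nonzero cocycle $\phi$ of the form \eqref{phi} for which every c.b. primitive $\psi$ of $\phi_{|A_d}$ with values in $B(H)\bar\otimes M$ satisfies
$$\|\psi\|_{cb}\ge c\,n^{1/4}\,\|\phi\|_{cb}.$$
\end{thm}

\begin{proof}
Let $n_k=n^{2^{k-1}}$ and $\nu=n_1\cdots n_d=n^{2^d-1}$. Then $m_k=n^{2^d-2^k}$, so that
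$$n_k\sqrt{m_k}=n^{2^{d-1}}=\sqrt{n\nu}\qquad(1\le k\le d).$$
Put $\eta=2^{-d-2}$, so that $\nu^\eta\le n^{1/4}$. We take the tracial pair of Corollary \ref{raman}, and we choose each family $(g^k_i)_{i\le n_k}$ to satisfy \eqref{nr}. Proposition \ref{key} gives
$$\|\phi\|_{cb}\le(2K_\eta)^d\,\nu^{1/2}n^{1/4}\qquad\text{and}\qquad\|\psi\|_{cb}\ge(2^dd!)^{-1}\nu^{1/2}n^{1/2}.$$
The theorem follows.
\end{proof}

\begin{rem}
For $d=1$ any bound $o(n)$ in place of \eqref{nr} would make the ratio unbounded, and such a bound comes from taking powers in Haagerup's criterion. In degree $d$ our argument needs $\eta<1/(2^{d+1}-2)$. This is why the full strength of Lemma \ref{amp} is used.
\end{rem}

\section{Vanishing versus non-vanishing for cocycles into $M$}\label{last}

We first treat the algebras of the form $B(H)\bar\otimes M$.

\begin{thm}\label{stable}
Let $M$ be a non-injective von Neumann algebra and $\cl M=B(H)\bar\otimes M$. For every $d\ge1$, the image of the natural map $H^d_{cb}(\cl P,\cl M)\to H^d_c(\cl P,\cl M)$ is infinite dimensional.
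\end{thm}

\begin{proof}
Let $B$ be a unital copy of the CAR algebra in the II$_1$ factor generated by the $s^{d+1}_\alpha$. It commutes with $A_d$, and with $r^k_\alpha$ for $k\le d$. Let $\cl Z$ be the Banach space of the c.b. $d$-cocycles $\cl P^d\to\cl M$ that vanish on $B$. Consider the Banach space
$$\cl X=\{(\phi,\psi)\in\cl Z\oplus C^{d-1}_{cb}(A_d,\cl M)\mid\phi_{|A_d}=b\psi\},$$
and let $\cl Z_0$ be the range of the first coordinate map $\cl X\to\cl Z$.

All the cocycles \eqref{phi} belong to $\cl Z_0$. If $\cl Z_0$ were closed, the open mapping theorem would give a constant $K$ such that $\phi_{|A_d}$ has a primitive of c.b. norm at most $K\|\phi\|_{cb}$, for every $\phi\in\cl Z_0$. This contradicts Theorem \ref{large}. An operator between Banach spaces whose range has finite codimension has closed range. Hence $\cl Z/\cl Z_0$ is infinite dimensional.

By Lemma \ref{car}, every element of $\cl Z$ with a bounded primitive lies in $\cl Z_0$. So the image of $\cl Z$ in $H^d_c(\cl P,\cl M)$ is infinite dimensional.
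\end{proof}

We can now prove our main result. For $d=1$, the equivalence of (i) and (ii) is the theorem of Pisier and Roydor.

\begin{thm}\label{main}
Let $M$ be a von Neumann algebra and let $d\ge1$ be any integer. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $M$ is the direct sum of a finite von Neumann algebra and an injective one.
\item[{\rm(ii)}] $H^d_{cb}(A,M)=0$ for every unital $C^*$-subalgebra $A\subset M$.
\item[{\rm(iii)}] For every unital $C^*$-subalgebra $A\subset M$, every c.b. $d$-cocycle $A^d\to M$ has a bounded primitive with values in $M$.
\item[{\rm(iv)}] For every von Neumann subalgebra $A\subset M$, the image of $H^d_{cb}(A,M)$ in $H^d_c(A,M)$ is finite dimensional.
\end{itemize}
Moreover, if {\rm(i)} fails, there is a von Neumann subalgebra $A\subset M$, isomorphic to $\cl P$ or to $\cl P\oplus\mathbb C$, for which the image in {\rm(iv)} is infinite dimensional for all $d\ge1$ simultaneously.
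\end{thm}

\begin{proof}
Assume (i). Let $z$ be a central projection with $zM$ injective and $(1-z)M$ finite, and let $\phi:A^d\to M$ be a c.b. cocycle. By Theorem \ref{finite}, $(1-z)\phi$ has a c.b. primitive with values in $(1-z)M$. Represent $M$ on $\cl K$. By Theorem \ref{ces}, $z\phi$ has a c.b. primitive $\psi$ with values in $B(\cl K)$. If $E:B(z\cl K)\to zM$ is a conditional expectation, then $T\mapsto E(zTz)$ is a completely contractive $M$-bimodule projection from $B(\cl K)$ onto $zM$. Composing $\psi$ with it gives a c.b. primitive of $z\phi$ with values in $zM$. This proves (ii).

The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial.

Suppose that (i) fails. Let now $z$ be the central projection with $zM$ properly infinite and $(1-z)M$ finite. Then $zM$ is not injective, and $zM\simeq B(H)\bar\otimes zM$. This isomorphism gives a unital copy of $\cl P$ in $zM$ to which Theorem \ref{stable} applies. Let $A=\cl P+\mathbb C(1-z)$. A c.b. cocycle $\phi:\cl P^d\to zM$ extends to the c.b. cocycle $\phi(za_1,\dots,za_d)$ on $A$. If the extension has a bounded primitive $\psi$ with values in $M$, then $z\psi_{|\cl P}$ is a bounded primitive of $\phi$. So the image of $H^d_{cb}(A,M)$ in $H^d_c(A,M)$ is infinite dimensional. As $A$ does not depend on $d$, this proves both (iv) $\Rightarrow$ (i) and the last assertion.
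\end{proof}

Together with the similarity theorem of \cite[\S 13]{PR}, recalled in the introduction, this gives:

\begin{cor}
Suppose that, for a single value of $d\ge1$, one has $H^d_{cb}(A,M)=0$ for all von Neumann subalgebras $A\subset M$, or else $H^d_c(A,M)=0$ for all of them. Then every c.b. unital homomorphism from a $C^*$-algebra into $M$ is similar to a $*$-homomorphism through an invertible element of $M$.
\end{cor}

\begin{rem}
Three questions are not answered here. We do not know whether, for $d\ge2$, the algebra $\cl P$ in Theorem \ref{stable} can be replaced by an arbitrary non-injective von Neumann algebra; our proof relies on its $d$ commuting free subsystems. We do not know whether $C(F_n,M)$ is bounded for every non-injective $M$, which is closely related to a question raised in \cite{P2}. Lastly, our vanishing statements concern c.b. cocycles only, and we make no claim about cocycles that are merely bounded.
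\end{rem}

\begin{thebibliography}{99}

\bibitem{BT} A. Ben-Aroya and A. Ta-Shma, A combinatorial construction of almost-Ramanujan graphs using the zig-zag product, \emph{SIAM J. Comput.} 40 (2011), 267--290.

\bibitem{BF} M. Bo\.zejko and G. Fendler, Herz--Schur multipliers and uniformly bounded representations of discrete groups, \emph{Arch. Math.} 57 (1991), 290--298.

\bibitem{CES} E. Christensen, E. Effros and A. Sinclair, Completely bounded multilinear maps and $C^*$-algebraic cohomology, \emph{Invent. Math.} 90 (1987), 279--296.

\bibitem{Co} A. Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976), 73--115.

\bibitem{Gr} F. Greenleaf, \emph{Invariant means on topological groups and their applications}, Van Nostrand, 1969.

\bibitem{Ha} U. Haagerup, Injectivity and decomposition of completely bounded maps, \emph{Lecture Notes in Math.} 1132, Springer, 1985, 170--222.

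\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, \emph{Duke Math. J.} 71 (1993), 889--925.

\bibitem{JMRW} F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson, Almost Ramanujan expanders from arbitrary expanders via operator amplification, \emph{Proc. FOCS 2022}; arXiv:2209.07024.

\bibitem{JKR} B. Johnson, R. Kadison and J. Ringrose, Cohomology of operator algebras III. Reduction to normal cohomology, \emph{Bull. Soc. Math. France} 100 (1972), 73--96.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{OA} OpenAI, Vanishing of higher bounded Hochschild cohomology, preprint, September 2026, github.com/openai/math.

\bibitem{P1} G. Pisier, Quadratic forms in unitary operators, \emph{Linear Algebra Appl.} 267 (1997), 125--137.

\bibitem{P2} G. Pisier, Simultaneous similarity, bounded generation and amenability, \emph{Tohoku Math. J.} 59 (2007), 79--99.

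\bibitem{PR} G. Pisier and J. Roydor, Operator space theory from the maximal viewpoint, arXiv:2610.21929.

\bibitem{SS} A. Sinclair and R. Smith, \emph{Hochschild cohomology of von Neumann algebras}, London Math. Soc. Lecture Note Series 203, Cambridge Univ. Press, 1995.

\bibitem{Ta} M. Takesaki, Duality for crossed products and the structure of von Neumann algebras of type III, \emph{Acta Math.} 131 (1973), 249--310.

\bibitem{TS} A. Ta-Shma, Explicit, almost optimal, epsilon-balanced codes, \emph{Proc. STOC 2017}, 238--251.

\bibitem{Th} Thompson's group factor and the von Neumann--Day problem, preprint, arXiv:2612.20580.

\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\bibitem{Xu} G. Xu, Herz--Schur multipliers and weakly almost periodic functions on locally compact groups, \emph{Trans. Amer. Math. Soc.} 349 (1997), 2525--2536.

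\end{thebibliography}

\end{document}
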